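\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}_{\phi}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Reducing subspaces via divided differences]{Multiplication operators on the Bergman space via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of a theorem of Douglas, Sun and Zheng. For a finite Blaschke product $\phi$, the operators on the Bergman space that commute with both $M_\phi$ and $M_\phi^*$ form a space with one dimension for each component of the Riemann surface of $\phi^{-1}\circ\phi$. Applying such an operator to the divided differences of $\phi$ produces a function on the surface that is both analytic and conjugate analytic. Its values on the components are the coordinates of the operator. We also derive the commutativity of this algebra, and hence the number of minimal reducing subspaces of $M_\phi$, for Blaschke products of every order.
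\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\D$ stands for the open unit disk and $dA$ for area measure on it, scaled to have total mass one. The analytic functions in $L^2(\D,dA)$ make up the Bergman space $L^2_a$. We fix a Blaschke product $\phi$ of finite order $n\geq 1$ and write $M_\phi$ for the operator $f\mapsto\phi f$ on $L^2_a$.

A closed subspace reduces $M_\phi$ if it is invariant under $M_\phi$ and $M_\phi^*$. A nonzero reducing subspace is minimal if it contains no smaller nonzero one. The reducing subspaces are the ranges of the projections in the von Neumann algebra
$$\A=\{M_\phi\}'\cap\{M_\phi^*\}'.$$
Following work on Blaschke products of low order, such as \cite{Zh} and \cite{GSZZ}, Douglas, Sun and Zheng \cite[Theorem 7.6]{DSZ} determined this algebra. If the Riemann surface of $\phi^{-1}\circ\phi$ over $\D$ has $q$ components, then $\A$ has dimension $q$, with a basis $\E_1,\dots,\E_q$ built from local inverses of $\phi$. They also proved that $\A$ is abelian when $n\leq 8$. Douglas, Putinar and Wang \cite{DPW} removed the restriction on $n$. Our goal is a simpler proof of the dimension theorem, which is Theorem \ref{main} below. Commutativity for all $n$ is Theorem \ref{abelian}.

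The proof in \cite{DSZ} lifts a unitary operator in $\A$ to the minimal normal extension of $M_\phi$. The spectral theorem and Runge's theorem express the operator through local inverses with constant coefficients, and continuation along loops shows which coefficients agree. The most elementary earlier method known to us is that of Guo and Huang \cite{GH1}, \cite{GH2}, \cite{GH3}; see \cite{HZ}, \cite{Ti} for several variables. It avoids the normal extension but has the same outline. One shows that a unitary operator in $\A$ preserves a sum of squares over each fiber of $\phi$. A rigidity lemma for such sums gives a constant unitary matrix acting on local branches, and the branches are then continued along loops. In another direction, Douglas, Keshari and Xu \cite{DKX} describe $\A$ through a flat vector bundle, and Xu \cite[Appendix A]{Xu} has recently reproved both theorems using the minimal normal extension.

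We bypass the local representation and write down the coefficients of an arbitrary $T\in\A$ on the whole surface at once. Put
$$p_\zeta(z)=\frac{\phi(z)-\phi(\zeta)}{z-\zeta},\qquad c_T(z,\zeta)=\frac{(Tp_\zeta)(z)}{\phi'(z)}.$$
The function $c_T$ is analytic, and the proof rests on the identity
$$c_T(z,\zeta)=\overline{c_{T^*}(\zeta,z)}\qquad\text{when }\phi(z)=\phi(\zeta).$$
This identity forces $c_T$ to be constant on each component of the surface, and the constants are the coordinates of $T$ in the basis $\E_1,\dots,\E_q$. Thus one line replaces the reduction to unitary operators, the normal extension or rigidity lemma, and the continuation along loops. Apart from elementary function theory, the dimension theorem needs only a change of variables and the Weierstrass approximation theorem.

Several ideas are borrowed. Local inverses and their Riemann surface go back to Thomson \cite{Th} and Cowen \cite{Co}, and the operators $\E_k$ are those of \cite{DSZ}. Lemma \ref{fiber} adapts the Weierstrass argument of Guo and Huang to operators that need not be unitary. The description of $\A$ by locally constant functions is Tikaradze's \cite{Ti}. The functions $p_\zeta$ are a global form of the interpolating polynomials in \cite[Theorem 2.2]{DSZ}. Constancy is deduced from analyticity and conjugate analyticity in \cite{DKX}, following \cite{AD}, for decomposable operators and bundle maps. The last section follows the idea of \cite{DPW}. What we believe to be new is the direct argument through $c_T$ in Theorem \ref{rep}. No result of these papers is used in the proofs.

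\section{The Riemann surface and divided differences}

We begin with notation. Let $Y$ be the disk with the finitely many critical values of $\phi|_\D$ removed, and let $E=\{z\in\D:\phi(z)\in Y\}$. Then $\D\setminus E$ is finite and $\phi:E\to Y$ is an $n$-sheeted covering. The Riemann surface of $\phi^{-1}\circ\phi$ is
$$S_\phi=\{(z,\zeta)\in E\times E:\phi(z)=\phi(\zeta)\}.$$
Over a small disk in $E$ it consists of the disjoint graphs of $n$ analytic functions $\rho$ with $\phi\circ\rho=\phi$, the local inverses. So $S_\phi$ is an $n$-sheeted covering of the connected set $E$, and it has finitely many components $S_1,\dots,S_q$. These correspond to the classes of local inverses under analytic continuation in $E$. Filling in the points over $\D\setminus E$, to obtain a branched surface over $\D$, does not change $q$.

For $f,g$ analytic on $E$ and $w\in Y$, define
$$[f,g]_w=\sum_{\phi(z)=w}\frac{f(z)}{\phi'(z)}\,\overline{\left(\frac{g(z)}{\phi'(z)}\right)}.$$
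This is continuous in $w$. The substitution $w=\phi(z)$ has Jacobian $|\phi'(z)|^2$, so
\begin{equation}\label{change}
\int_E f\bar g\,dA=\int_Y[f,g]_w\,dA(w).
\end{equation}
The formula holds whenever $f=g$. It also holds, with an integrable function on the right, whenever $f$ and $g$ are square integrable.

The divided difference $p_\zeta$ equals $\phi'(\zeta)$ at $\zeta$ and vanishes at the other points of the fiber through $\zeta$. Hence
\begin{equation}\label{eval}
[f,p_\zeta]_{\phi(\zeta)}=\frac{f(\zeta)}{\phi'(\zeta)},\qquad \zeta\in E.
\end{equation}
Write $\phi=P/Q$, where $P,Q$ are polynomials and $Q$ has no zeros on $\overline\D$. Since $z-\zeta$ divides $P(z)Q(\zeta)-P(\zeta)Q(z)$, we can write $p_\zeta$ as a finite sum $\sum_j\zeta^jQ(\zeta)^{-1}e_j$, with $e_j\in L^2_a$ independent of $\zeta$. Therefore, for every operator $T$ on $L^2_a$, the function
$$c_T(z,\zeta)=\frac{(Tp_\zeta)(z)}{\phi'(z)}=\sum_j\frac{\zeta^j}{Q(\zeta)}\,\frac{(Te_j)(z)}{\phi'(z)}$$
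is analytic on $S_\phi$.

In the other direction, for a locally constant function $c$ on $S_\phi$ and $f\in L^2_a$, define $\E_cf$ on $E$ by
\begin{equation}\label{Ec}
\frac{(\E_cf)(z)}{\phi'(z)}=\sum_{\phi(\zeta)=\phi(z)}c(z,\zeta)\,\frac{f(\zeta)}{\phi'(\zeta)}.
\end{equation}
We write $\E_k$ when $c$ is the characteristic function of $S_k$. A local inverse satisfies $\rho'=\phi'/(\phi'\circ\rho)$, so locally
$$\E_kf=\sum_{\operatorname{graph}\rho\,\subset\,S_k}\rho'\cdot(f\circ\rho).$$
This is the definition in \cite{DSZ}. It shows that each $\E_kf$, and hence each $\E_cf$, is analytic on $E$.

\section{Representation of operators in $\A$}

In this section we show that every operator in $\A$ has the form \eqref{Ec}. First we observe that adjoints in $\A$ can be taken one fiber at a time.

\begin{lem}\label{fiber}
If $T\in\A$, then $[Tf,g]_w=[f,T^*g]_w$ for all $f,g\in L^2_a$ and $w\in Y$.
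\end{lem}

\begin{proof}
Both $T$ and $T^*$ commute with $M_\phi$, so $\ip{\phi^jTf,\phi^kg}=\ip{\phi^jf,\phi^kT^*g}$ for all $j,k\geq0$. By \eqref{change}, this says that
$$\int_Y w^j\bar w^k\bigl([Tf,g]_w-[f,T^*g]_w\bigr)\,dA(w)=0.$$
Polynomials in $w$ and $\bar w$ are dense in $C(\overline\D)$. Hence the integrable function in parentheses vanishes almost everywhere, and by continuity it vanishes on all of $Y$.
\end{proof}

\begin{thm}\label{rep}
If $T\in\A$, then $c_T$ is locally constant on $S_\phi$ and $T=\E_{c_T}$.
\end{thm}

\begin{proof}
Let $(z,\zeta)\in S_\phi$ and $w=\phi(z)$. By \eqref{eval} and Lemma \ref{fiber},
\begin{equation}\label{key}
c_T(z,\zeta)=[Tp_\zeta,p_z]_w=[p_\zeta,T^*p_z]_w=\overline{c_{T^*}(\zeta,z)}.
\end{equation}
The left side is analytic on $S_\phi$ and the right side is conjugate analytic, so $c_T$ is locally constant. The same computation with any $f\in L^2_a$ in place of $p_\zeta$ gives
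$$\frac{(Tf)(z)}{\phi'(z)}=[Tf,p_z]_w=[f,T^*p_z]_w=\sum_{\phi(\zeta)=w}\overline{c_{T^*}(\zeta,z)}\,\frac{f(\zeta)}{\phi'(\zeta)}.$$
By \eqref{key}, this is \eqref{Ec} with $c=c_T$.
\end{proof}

\section{The dimension of $\A$}

We now prove the converse of Theorem \ref{rep} and deduce the main theorem. If $c$ is locally constant on $S_\phi$, then so is $c^*(z,\zeta)=\overline{c(\zeta,z)}$.

\begin{lem}\label{converse}
For each locally constant $c$, formula \eqref{Ec} defines an operator $\E_c\in\A$, and $\E_c^*=\E_{c^*}$.
\end{lem}

\begin{proof}
On the fiber over $w$, formula \eqref{Ec} multiplies the vector of values of $f/\phi'$ by the $n\times n$ matrix $(c(z,\zeta))$. This matrix has norm at most $C=n\max|c|$, and its adjoint is the matrix of $c^*$. Thus, for $f,g\in L^2_a$,
$$[\E_cf,\E_cf]_w\leq C^2[f,f]_w,\qquad[\E_cf,g]_w=[f,\E_{c^*}g]_w.$$
Integrate these relations using \eqref{change}. The first gives $\int_E|\E_cf|^2\,dA\leq C^2\|f\|^2$. An isolated singularity of a square integrable analytic function is removable, as its Laurent series shows. So $\E_c$ is a bounded operator on $L^2_a$, and the second relation gives $\E_c^*=\E_{c^*}$. Both $\E_c$ and $\E_{c^*}$ commute with $M_\phi$, because $\phi(\zeta)=\phi(z)$ in \eqref{Ec}.
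\end{proof}

\begin{thm}\label{main}
For every finite Blaschke product $\phi$, the operators $\E_1,\dots,\E_q$ form a basis of $\A$. In particular, $\dim\A$ is the number $q$ of components of $S_\phi$.
\end{thm}

\begin{proof}
By Lemma \ref{converse} and Theorem \ref{rep}, the linear map $c\mapsto\E_c$ takes the locally constant functions on $S_\phi$ onto $\A$. It is injective, since putting $f=p_\zeta$ in \eqref{Ec} gives $c_{\E_c}=c$. The characteristic functions of $S_1,\dots,S_q$ are a basis of its domain.
\end{proof}

\section{Commutativity of $\A$}

In this section we restrict \eqref{Ec} to a region near the unit circle. There, as observed in \cite{DPW}, the local inverses form a cyclic group.

\begin{thm}\label{abelian}
For every finite Blaschke product $\phi$, the algebra $\A$ is abelian. Consequently $M_\phi$ has exactly $q$ minimal reducing subspaces, and $L^2_a$ is their orthogonal direct sum.
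\end{thm}

\begin{proof}
Choose $0<r<1$ so that the annulus $R=\{r<|w|<1\}$ lies in $Y$, and let $\Omega=\{z\in\D:|\phi(z)|>r\}$. Since $|\phi|=1$ on the unit circle, $\Omega$ contains an annulus $\{s<|z|<1\}$. A component of $\Omega$ missing this annulus would have $|\phi|=r$ on its whole boundary, contrary to the maximum principle. So $\Omega$ is connected.

Thus $\phi:\Omega\to R$ is a connected $n$-sheeted covering of an annulus. Its group of covering transformations is therefore cyclic of order $n$ and transitive on each fiber. Let $\tau$ be a generator, with iterates $\tau^j$, and put $Vh=\tau'\cdot(h\circ\tau)$ for $h$ analytic on $\Omega$. If $c$ is locally constant on $S_\phi$, then $c(z,\tau^j(z))$ has a constant value $c_j$ on $\Omega$, and \eqref{Ec} becomes
$$(\E_cf)|_\Omega=\sum_{j=0}^{n-1}c_jV^j(f|_\Omega).$$
Polynomials in $V$ commute, and a function in $L^2_a$ is determined by its restriction to $\Omega$. Hence the operators $\E_c$ commute.

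By Theorem \ref{main}, $\A$ is now an abelian $C^*$-algebra of dimension $q$, so it is isomorphic to $\mathbb C^q$. It has exactly $q$ minimal projections, which are mutually orthogonal and sum to the identity. Their ranges are the minimal reducing subspaces of $M_\phi$.
\end{proof}

\end{document}
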